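# The frame index theorem by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilera, Cabrelli, Negreira and Paternostro determined the least number of orbits of a bounded operator that form a frame, or a Parseval frame. Their proof uses model spaces in vector-valued Hardy spaces. A later treatment uses isometric dilations, polar decomposition and operator square roots. We prove the full theorem, together with both existence criteria, from a telescoping sum and the Gram–Schmidt process. One argument covers both indices and the linear independence of optimal generators.

## 1. The theorem and its known proofs

Let $H\neq\{0\}$ be a separable Hilbert space. Operators are bounded, and index sets are finite or countable. Write $\operatorname{rank}P=\dim\overline{P(H)}\in\{0,1,\dots,\infty\}$. An operator $A$ is *strongly stable* if $A^nx\to0$ for every $x\in H$.

A family $(v_j)_{j\in J}$ *generates a frame* for an operator $T$ if there are $a,b>0$ with
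$$
a\|x\|^2\le\sum_{n\ge0}\sum_{j\in J}|\langle x,T^nv_j\rangle|^2\le b\|x\|^2\qquad(x\in H).
$$
This *frame of iterations* is *Parseval* if one can take $a=b=1$. When such families exist, the *frame index* $\gamma(T)$ is the least possible $\#J$. The *Parseval index* $\gamma_p(T)$ is the least possible $\#J$ for a Parseval frame.

**Theorem.** *Let $T$ be an operator on $H$.*

*(i) $T$ has a Parseval frame of iterations if and only if $\|T\|\le1$ and $T^*$ is strongly stable. In that case*
$$\gamma_p(T)=\operatorname{rank}(I-TT^*).$$

*(ii) $T$ has a frame of iterations if and only if $T$ is similar to a contraction and $T^*$ is strongly stable. In that case*
$$\gamma(T)=\min\{\operatorname{rank}(I-QQ^*): Q\text{ is a contraction similar to }T\}.$$

*In both cases the index, finite or infinite, is attained by a family $(v_j)$ that has a biorthogonal family $(u_j)$, meaning $\langle v_j,u_k\rangle=\delta_{jk}$. In particular, it is attained by linearly independent generators.*

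In (ii) we may take $Q$ to act on $H$, since any Hilbert space isomorphic to $H$ is unitarily isomorphic to it.

The two formulas, with linear independence, are the main theorem of Aguilera, Cabrelli, Negreira and Paternostro [1, Theorem 1.3]. The existence criterion in (i) is [1, Theorem 1.1]. Its sufficiency, and the necessity of strong stability, are due to Aldroubi and Petrosyan [2]. The existence criterion in (ii) is due to Cabrelli, Molter, Paternostro and Philipp [3], who also characterized the operators of finite index.

### Known proofs

The proof in [1] represents every frame of iterations by a compressed shift on a model space in a vector-valued Hardy space. Optimal generators come from the Rota–de Branges–Rovnyak model. Their independence takes two further model-space arguments, one for each index.

Gwizdek, Kużel and Majdak [4] avoid Hardy spaces. They construct frames from the minimal isometric dilation (Proposition 3.3). They describe all Parseval generators through the Stein equation and a polar decomposition (Theorem 3.6). They then reduce general frames to Parseval frames by conjugating with $S^{1/2}$, where $S$ is the frame operator (Proposition 3.8 and §3.5).

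The shortest earlier route I know is obtained by combining pieces of these papers:

1. Form $D=(I-TT^*)^{1/2}$ and telescope with the generators $De_j$, where $(e_j)$ is an orthonormal basis of $\overline{D(H)}$ ([2] and [1, Proposition 3.6]).
2. Check that $\overline{D(H)}=\overline{D^2(H)}$ and that $D$ is injective on this space.
3. Obtain the lower bound from the Stein equation ([3], [4]).
4. Deduce (ii) from (i) by using the canonical Parseval frame $(S^{-1/2}T^nv_j)$ and transporting frames and stability along similarities ([1, §4.2], [4]).

### What is new

The contribution is the proof. We orthonormalize with respect to the defect form itself. This gives the generators, their number and their independence together, and it works for a general frame exactly as for a Parseval frame.

The proof uses no Hardy space, dilation or polar decomposition. Compared with the combined route above, it also removes both operator square roots, step 2, and the reduction of (ii) to (i). It needs only adjoints, Cauchy–Schwarz and the elementary theory of orthonormal systems.

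The two ingredients are classical. The telescoping is the standard argument for the Stein equation in systems theory [5], applied to frames in [3] and [4]. The Lemma below is Lagrange's reduction of a quadratic form to a sum of squares, that is, the Cholesky factorization. The count in the Proposition is equivalent to the count for a fixed frame operator in [4, §3.5], where it is deduced from the Parseval case.

The construction gives a little more than [1] states: the generators have a biorthogonal family, and for a banded contraction the Parseval generators have short supports (§3.2).

## 2. The proof

**Lemma.** *Let $P$ be a self-adjoint operator. There is a family $(v_j)_{j\in J}$ with*
$$
\sum_{j\in J}|\langle x,v_j\rangle|^2=\langle Px,x\rangle\qquad(x\in H)\tag{1}
$$
*if and only if $P\ge0$. The least possible $\#J$ is then $\operatorname{rank}P$, and it is attained by a family that has a biorthogonal family.*

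*Proof.* Clearly (1) forces $P\ge0$. Suppose $P\ge0$, and consider the semi-inner product $[x,y]=\langle Px,y\rangle$. By Cauchy–Schwarz, $[x,x]=0$ exactly when $Px=0$. Hence every solution of (1) satisfies $\{v_j\}^\perp=\ker P$, that is,
$$
\overline{\operatorname{span}}\,\{v_j\}=\overline{P(H)}.\tag{2}
$$
So $\#J\ge\operatorname{rank}P$, with equality if the $v_j$ are linearly independent.

Now apply Gram–Schmidt for $[\cdot,\cdot]$ to an orthonormal basis $(e_k)$ of $H$, discarding each remainder $r$ with $[r,r]=0$. This gives vectors $u_j\in H$ with $[u_j,u_k]=\delta_{jk}$. Their span contains every $e_k$ up to a null vector. Since $[x,x]\le\|P\|\|x\|^2$, this span is dense for $[\cdot,\cdot]$. Parseval's identity, which does not require completeness, gives
$$
\langle Px,x\rangle=\sum_j|[x,u_j]|^2=\sum_j|\langle x,Pu_j\rangle|^2 .
$$
Thus $v_j=Pu_j$ solves (1), and $\langle v_j,u_k\rangle=[u_j,u_k]=\delta_{jk}$. In particular the $v_j$ are linearly independent. ∎

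**Proposition.** *Let $V$ be an invertible operator on $H$, and put $Q=V^{-1}TV$. There is a family $(v_j)_{j\in J}$ with*
$$
\sum_{n\ge0}\sum_{j\in J}|\langle x,T^nv_j\rangle|^2=\|V^*x\|^2\qquad(x\in H)\tag{3}
$$
*if and only if $T^*$ is strongly stable and $\|Q\|\le1$. The least possible $\#J$ is then $\operatorname{rank}(I-QQ^*)$, and it is attained by a family that has a biorthogonal family.*

*Proof.* We claim that (3) holds if and only if $T^*$ is strongly stable and
$$
\sum_{j\in J}|\langle x,v_j\rangle|^2=\|V^*x\|^2-\|V^*T^*x\|^2\qquad(x\in H).\tag{4}
$$
Assume (3). Applying it to $T^{*N}x$ shows that $\|V^*T^{*N}x\|^2$ is the tail $n\ge N$ of the convergent series in (3). Taking $N=1$ gives (4), and letting $N\to\infty$ gives strong stability. Conversely, apply (4) to $x,T^*x,T^{*2}x,\dots$ and add. The right side telescopes, and strong stability gives (3).

Since $TV=VQ$, equation (4) is (1) with
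$$P=V(I-QQ^*)V^*.$$
As $V$ is invertible, $P$ has the same rank as $I-QQ^*$, and $P\ge0$ exactly when $\|Q\|\le1$. Apply the Lemma. ∎

*Proof of the Theorem.* Part (i) is the Proposition with $V=I$.

For (ii), observe that a family generates a frame if and only if it satisfies (3) for some invertible $V$. Indeed, (3) gives the frame bounds $\|V^{-1}\|^{-2}$ and $\|V\|^2$. Conversely, for a frame, the map $Cx=(\langle x,T^nv_j\rangle)_{n,j}$ is an isomorphism of $H$ onto a closed subspace of $\ell^2$. This subspace has the same dimension as $H$, so there is a unitary $U$ from it onto $H$. Then (3) holds with $V^*=UC$.

Part (ii) now follows from the Proposition by minimizing over $V$. The minimum is attained because $\{0,1,\dots,\infty\}$ is well ordered. ∎

## 3. Consequences

The proof of the Theorem is complete. This section shows that the same argument gives several other results of [1], and that the generators are easy to compute.

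### 3.1. Reducing a generating family

Every generating family solves (1) for some $P=V(I-QQ^*)V^*$. The Lemma replaces it by a linearly independent family with no more members and the same sum (3), hence the same frame bounds. By (2), the two families have the same closed span. This recovers [1, Proposition 4.6].

Equation (2) also shows that every finite optimal family is linearly independent, and that every family of Parseval generators has closed span $\overline{(I-TT^*)(H)}$. This recovers [1, Corollary 4.7 and Proposition 4.9]; see also [4, Corollary 3.7].

### 3.2. Local generators

Let $T$ be a contraction with strongly stable adjoint. Suppose that, in an orthonormal basis $(e_k)_{k\ge1}$, we have $\langle Te_k,e_l\rangle=0$ for $|k-l|>m$. *Then $T$ has optimal Parseval generators, each supported on at most $2m+1$ consecutive coordinates.*

To see this, run the Lemma with $P=I-TT^*$. Let $u$ be the vector produced at step $k$, if that step is not discarded, and put $v=Pu$. For $l<k$ we have $\langle v,e_l\rangle=[u,e_l]=0$ by construction. For $l>k+2m$ we have $\langle v,e_l\rangle=0$, because $u\in\operatorname{span}\{e_1,\dots,e_k\}$ and $P$ has bandwidth at most $2m$.

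For example, let $Te_k=\tfrac12(e_{k-1}+e_{k+1})$ with $e_0=0$. In the sine basis of $L^2(0,\pi)$ this is multiplication by $\cos\theta$, so it is a self-adjoint, strongly stable contraction. The process gives the optimal Parseval generators
$$
v_k=\frac{(k+2)e_k-k\,e_{k+2}}{2\sqrt{k(k+2)}},\qquad k\ge1 .
$$
One can check (1) directly. Both $\sum_k\langle\cdot,v_k\rangle v_k$ and $I-T^2$ have diagonal $(\tfrac34,\tfrac12,\tfrac12,\dots)$, entries $-\tfrac14$ at distance two from the diagonal, and zeros elsewhere.

### 3.3. The adjoint

**Corollary.** *Suppose $T$ has a frame of iterations. Then $T^*$ has one if and only if $T$ is strongly stable. In that case $\gamma(T)=\gamma(T^*)$. If moreover $\|T\|\le1$, then $\gamma_p(T)=\gamma_p(T^*)$.*

The first assertion is [1, Theorem 1.4]. The last is proved in [1, §6] using unitary dilations. It amounts to the classical equality of the two defect indices [6, Chapter II, §1]. The proof below applies the familiar double count for the Hilbert–Schmidt norm directly to the two frames.

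*Proof.* An operator $Q$ is a contraction similar to $T$ exactly when $Q^*$ is a contraction similar to $T^*$. With the Theorem, this gives the first assertion. Since similarity preserves strong stability, the other two reduce to the following claim: if $Q$ and $Q^*$ are strongly stable contractions, then $P=I-QQ^*$ and $P'=I-Q^*Q$ have the same rank.

Choose Parseval generators $(v_j)$ for $Q$ and $(w_k)$ for $Q^*$. They solve (1) for $P$ and $P'$ respectively. Summing (1) over an orthonormal basis and using both Parseval frames, we get
$$
\operatorname{tr}P=\sum_j\|v_j\|^2=\sum_{n,j,k}|\langle Q^nv_j,w_k\rangle|^2=\sum_k\|w_k\|^2=\operatorname{tr}P'.
$$

If both ranks are infinite, we are done. By symmetry, assume $\operatorname{rank}P<\infty$, so the traces are finite. Since $P'\ge0$ is the identity on $\ker Q$, this kernel is finite-dimensional. The identity $QP'=PQ$ then shows that $P'$ has finite rank too.

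The eigenvalues of $P$ and $P'$ lie in $[0,1]$. For $0<\lambda<1$, the operator $Q$ maps $\ker(P'-\lambda)$ into $\ker(P-\lambda)$. It is injective there, since $\|Qx\|^2=(1-\lambda)\|x\|^2$. Likewise $Q^*$ is an injection in the opposite direction. So the eigenvalues of $P$ and $P'$ in $(0,1)$ agree with multiplicity. Equality of the traces forces the multiplicities of the eigenvalue $1$ to agree as well. Hence the ranks are equal. ∎

## References

[1] A. Aguilera, C. Cabrelli, F. Negreira and V. Paternostro, *Optimal dynamical frames*, arXiv:2506.00567 (2025).

[2] A. Aldroubi and A. Petrosyan, *Dynamical sampling and systems from iterative actions of operators*, in: Frames and Other Bases in Abstract and Function Spaces, Birkhäuser, 2017, 15–26; arXiv:1606.03136.

[3] C. Cabrelli, U. Molter, V. Paternostro and F. Philipp, *Dynamical sampling on finite index sets*, J. Anal. Math. 140 (2020), 637–667; arXiv:1702.03384.

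[4] S. Gwizdek, S. Kużel and W. Majdak, *Dynamical frames through Sz.-Nagy–Foiaş dilations*, arXiv:2611.20029 (2026).

[5] J. A. Ball, V. Bolotnikov and Q. Fang, *Multivariable backward-shift-invariant subspaces and observability operators*, arXiv:math/0610634 (2006).

[6] B. Sz.-Nagy, C. Foias, H. Bercovici and L. Kérchy, *Harmonic Analysis of Operators on Hilbert Space*, 2nd ed., Springer, 2010.
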